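\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}

\begin{document}
\title[A Pointwise Approach to Minimal Entropy Conditions]
{A Pointwise Approach to Minimal Entropy Conditions for Convex Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Entropy solutions, minimal entropy conditions, convex fluxes,
viscosity solutions, staircase laminates}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao and Chen that a
locally bounded weak solution of a scalar conservation law with convex flux is
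an entropy solution as soon as the production of one strictly convex entropy is
bounded above by a measure of zero lower one-dimensional density. The proof
consists of one pointwise inequality and one test function. The same argument
shows that sufficiently integrable solutions are locally bounded. We also show
by an example that the extension to unbounded solutions stated by Cao and Chen
needs a stronger integrability hypothesis in general, and that ours gives the
sharp exponent in this example.
\end{abstract}
\maketitle

\section{Introduction}
We consider weak solutions of the scalar conservation law
\begin{equation}\label{cl}
u_t+f(u)_x=0\qquad\mbox{in an open set $\Omega\subset\R^+\times\R$},
\end{equation}
where the flux $f:\R\to\R$ is convex. It may have corners and affine pieces.

The classical criteria for selecting among weak solutions are Oleinik's
one-sided estimate \cite{Ol}, for uniformly convex fluxes, and Kruzhkov's
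inequalities \cite{Kr}, one for each convex entropy. Panov \cite{Pa} discovered
that one entropy is enough if the flux and the entropy are uniformly convex.
Other proofs are due to De Lellis-Otto-Westdickenberg \cite{DOW} and, by the
relative entropy method, to Krupa-Vasseur \cite{KV}. For the Burgers equation,
\cite{DOW} also admits solutions in $L^4_\loc$ and a positive entropy
production of zero one-dimensional density; see Lamy-Otto \cite{LO} for a
quantitative version.

Cao-Chen \cite{CC} treated every convex flux $f$ and every strictly convex
entropy $\eta$. With $q(v):=\int_0^v\eta'f'$, their condition is
\begin{equation}\label{ent}
\eta(u)_t+q(u)_x\le\mu\qquad\mbox{in $\mathcal D'(\Omega)$},
\end{equation}
where $\mu$ is a non-negative Radon measure such that
\begin{equation}\label{dens}
\liminf_{r\downarrow0}\frac{\mu(B_r(z))}{r}=0
\qquad\mbox{for every $z=(t,x)\in\Omega$}.
\end{equation}
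This paper contributes the following.
\begin{enumerate}
\item[(i)] We give a short proof of their theorem for $u\in L^\infty_\loc$,
with the same hypotheses and conclusions (Theorem \ref{bounded}).
\item[(ii)] The same argument applies to unbounded solutions. It needs one
growth condition fewer than \cite{CC} and shows that $u$ is locally bounded
(Theorem \ref{unbounded}). Our integrability hypothesis agrees with theirs for
superlinear power growth, but is stronger in general.
\item[(iii)] Some strengthening is unavoidable: \cite[Theorem 2.4]{CC} does not
hold in the generality stated there (Theorem \ref{example}).
\end{enumerate}

Like \cite{Pa,DOW,CC}, we pass to the Hamilton-Jacobi equation
\begin{equation}\label{hj}
w_t+f(w_x)=0,
\end{equation}
where the issue is the supersolution property. Our test function, a truncation
of $w$ perturbed by a cone, is the one used in \cite{DOW,CC}; see also
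Ambrosio-Lecumberry-Rivi\`ere \cite{ALR}. In \cite{DOW,LO,CC} it serves to
estimate a bilinear form in the averages of $u$ over small sublevel sets, and
one must then deduce that $f$ nearly commutes with averaging. For general $f$
and $\eta$, this takes a study of the intervals of linear degeneracy and
several arguments with iterated subsequences. We observe instead that, after a
suitable affine function is added to the entropy, the integrand produced by the
test function is \emph{positive at every point}. Averages, bilinear forms,
compactness arguments and case distinctions on $f$ are then unnecessary.

In \S 2, we state the theorems. The pointwise inequality is proved in \S 3 and
Theorem \ref{bounded} in \S 4. These two sections use nothing from the later
ones, and they include the passage from viscosity solutions to entropy
solutions. Unbounded solutions are treated in \S 5, and the counterexample is
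constructed in \S 6.

\section{Basic Notions and Main Theorems}
Write $\nabla=(\partial_t,\partial_x)$ and $W(v):=(-f(v),v)$. Equation
\eqref{cl} says that, on each disk in $\Omega$, there is a \emph{potential}
$w$, unique up to a constant, with $\nabla w=W(u)$. All assertions about $w$
are local.

\begin{definition}[Entropy Solutions]
A weak solution $u\in L^\infty_\loc(\Omega)$ of \eqref{cl} is an entropy
solution if $\tilde\eta(u)_t+\tilde q(u)_x\le0$ in $\mathcal D'(\Omega)$ for
every convex $\tilde\eta$, where $\tilde q(v)=\int_0^v\tilde\eta'f'$.
\end{definition}

\begin{definition}[Viscosity Solutions \cite{CL}]
A continuous function $w$ is a viscosity subsolution (supersolution) of
\eqref{hj} if, for every $\varphi\in C^1$, the quantity
$\varphi_t+f(\varphi_x)$ is $\le0$ at the local maxima ($\ge0$ at the local
minima) of $w-\varphi$. It is a viscosity solution if it is both.
\end{definition}

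We call $\xi\in\R^2$ a \emph{subgradient} of $w$ at $z$ if
$w(z+y)\ge w(z)+\xi\cdot y+o(|y|)$, and a \emph{supergradient} if the opposite
inequality holds. At a local minimum (maximum) of $w-\varphi$, the vector
$\nabla\varphi$ is a subgradient (supergradient).

\begin{theorem}[{$u\in L^\infty_\loc$; \cite[Theorem 2.3]{CC}}]\label{bounded}
Let $f$ be convex and $\eta$ strictly convex. Suppose that
$u\in L^\infty_\loc(\Omega)$ is a weak solution of \eqref{cl} satisfying
\eqref{ent}--\eqref{dens}. Then its locally Lipschitz potential $w$ is a
viscosity solution of \eqref{hj}, and $u$ is an entropy solution of \eqref{cl}.
\end{theorem}

For unbounded solutions, set $Q(v):=vq(v)-f(v)\eta(v)$. We keep two of the
growth conditions of \cite{CC}:
\begin{equation}\label{growth}
\lim_{v\to\pm\infty}\frac{\min\{f(v),\eta(v)\}}{|v|}>0,\qquad
\lim_{v\to\pm\infty}\frac{Q(v)}{|q(v)|}=\infty .
\end{equation}
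We measure integrability by a version of $Q$ without cancellation:
\[
Q^*(v):=\max\big\{|v_1q(v_2)|+|f(v_1)\eta(v_2)|\,:\,|v_1|,|v_2|\le|v|\big\}.
\]

\begin{theorem}[Unbounded Solutions]\label{unbounded}
Let $f$ be convex and $\eta$ strictly convex, and assume \eqref{growth}.
Suppose that $u$ is a weak solution of \eqref{cl} satisfying
\eqref{ent}--\eqref{dens} and $Q^*(u)\in L^1_\loc(\Omega)$. Then
$u\in L^\infty_\loc(\Omega)$, so that all conclusions of Theorem \ref{bounded}
hold.
\end{theorem}

\begin{theorem}[Sharpness]\label{example}
Let $f(v)=v^2$, $\eta(v)=|v|+2-2\sqrt{1+|v|}$, and $\Omega=(0,1)^2$. For every
$p\in[2,3)$, there is a weak solution $u\in L^p(\Omega)$ of \eqref{cl} with
$\eta(u)_t+q(u)_x=0$ whose potential is continuous but is not a viscosity
solution of \eqref{hj}.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.4]{CC}, the hypotheses are \eqref{growth}, the condition
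$Q/\eta\le C(Q/f)^\gamma$ at infinity for some $\gamma\ge1$, and
$Q(u)\in L^1_\loc$. The conclusions are that $w$ is a viscosity solution,
H\"older continuous if $\eta$ grows at least like a superlinear power, and that
$u$ is an entropy solution. Theorem \ref{unbounded} gives all this, with
Lipschitz continuity, whenever $Q^*=O(Q)$ at infinity. This is so if $|f'|$ and
$|\eta'|$ are asymptotic to multiples of $|v|^\alpha$ and $|v|^\beta$ with
$\alpha,\beta>0$, since $Q$ and $Q^*$ are then both of order
$|v|^{\alpha+\beta+2}$.
\end{remark}

\begin{remark}
The entropy in Theorem \ref{example} is strictly convex and, at infinity,
\[
|q(v)|=v^2-\tfrac43|v|^{3/2}+O(|v|^{1/2}),\qquad
Q(v)\sim\tfrac23|v|^{5/2},\qquad Q^*(v)\sim2|v|^3 .
\]
All growth conditions of \cite{CC} hold, with $\gamma=3$; this pair belongs to
the family in \cite[Remark 2.6(iii)]{CC}. Thus Theorem \ref{example} with
$p\ge\frac52$ is a counterexample to \cite[Theorem 2.4]{CC}, whereas Theorem
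\ref{unbounded} applies for $p=3$. The step that fails in \cite[\S 5.2]{CC} is
the use of a non-Lipschitz truncation of $w$ as a test function in \eqref{ent}.
We do not claim that $Q^*(u)\in L^1_\loc$ is the weakest possible hypothesis
for each pair $(f,\eta)$.
\end{remark}

\section{A Pointwise Inequality}
Adding an affine function to the entropy does not change its production. That
is, \eqref{cl} and \eqref{ent} give $\operatorname{div}V(u)\le\mu$ for every
\begin{equation}\label{V}
V(v)=(\eta(v),q(v))-m\,(v,f(v))+V_0,\qquad m\in\R,\ V_0\in\R^2 .
\end{equation}

\begin{lemma}\label{key}
Let $\xi=(-b,a)$ with $b>f(a)$, and let $I$ be a compact interval. There are
$V$ of the form \eqref{V} and $\kappa>0$ such that
\begin{equation}\label{point}
(W(v)-\xi)\cdot V(v)\ge\kappa\,(1+|V(v)|)\qquad\mbox{for all $v\in I$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\eta$ be $\eta$ minus a supporting line at $a$, and let
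$\bar q(v)=\int_a^v\bar\eta'f'$. By strict convexity, $\bar\eta(v)>0$ for
$v\ne a$. Since $f'$ and $\eta'$ are nondecreasing,
\begin{align*}
P(v)&:=(v-a)\bar q(v)-(f(v)-f(a))\bar\eta(v)\\
&\phantom{:}=\frac12\int_a^v\!\!\int_a^v
\big(f'(r)-f'(s)\big)\big(\eta'(r)-\eta'(s)\big)\dd r\dd s\ge0 .
\end{align*}
This is Chebyshev's inequality, as used by Tartar \cite{Ta}. Take
$V=(\bar\eta+\e,\bar q)$ with $0<\e\le1$. Then
\begin{equation}\label{id}
(W(v)-\xi)\cdot V(v)=P(v)+(b-f(a))\,\bar\eta(v)+\e\,(b-f(v)).
\end{equation}
This is positive where $f(v)<b$. The rest of $I$ is compact and does not
contain $a$, so $\bar\eta$ is bounded below there by a positive constant. For
small $\e$, the continuous function \eqref{id} is therefore positive on all of
$I$, which gives \eqref{point}.
\end{proof}

\section{Proof of Theorem \ref{bounded}}
We may assume that $\Omega$ is a disk on which $|u|\le M$.

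\subsection{Viscosity subsolution}\label{sub}
Let $a\in\R$ and $s=f'(a+0)$. By convexity,
$w_t+sw_x=su-f(u)\le sa-f(a)$ a.e. Mollifying $w$ and passing to the limit, we
see that, for every $(t,x)$,
\begin{equation}\label{mono}
\tau\mapsto w(t+\tau,x+s\tau)-\tau\,(sa-f(a))\quad\mbox{is nonincreasing}.
\end{equation}
If $(-b,a)$ is a supergradient at $(t,x)$, let $\tau\uparrow0$; if it is a
subgradient, let $\tau\downarrow0$. In both cases \eqref{mono} gives
$sa-b\le sa-f(a)$, that is, $b\ge f(a)$. In particular, $w$ is a subsolution.

\subsection{Viscosity supersolution}\label{super}
Suppose that $w$ has a subgradient $\xi=(-b,a)$ with $b>f(a)$ at some point.
Take this point as the origin, with $w(0)=0$. Apply Lemma \ref{key} with
$I=[-M,M]$, and set
\[
g(z):=w(z)-\xi\cdot z+\kappa|z|
\]
on a small disk $\overline{B_R}$. Since $\xi$ is a subgradient and $w$ is
Lipschitz, we have $\frac\kappa2|z|\le g(z)\le L|z|$ for some $L$. By
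\eqref{point},
\[
\nabla g\cdot V(u)\ge(W(u)-\xi)\cdot V(u)-\kappa|V(u)|\ge\kappa
\qquad\mbox{a.e.}
\]
For $r<R$ and $\delta=\kappa r/4$, we have
$B_{\delta/L}\subset\{g<\delta\}\subset B_{r/2}$. By mollification, the
inequality $\operatorname{div}V(u)\le\mu$ may be tested with the compactly
supported Lipschitz function $(\delta-g)_+$. This gives
\begin{equation}\label{test}
\kappa\pi\frac{\delta^2}{L^2}\le\int_{\{g<\delta\}}\nabla g\cdot V(u)\dd z
\le\int(\delta-g)_+\dd\mu\le\delta\,\mu(B_r).
\end{equation}
Hence $\mu(B_r)/r\ge\pi\kappa^2/(4L^2)$ for all $r<R$, contrary to
\eqref{dens}. Thus $w$ is a viscosity solution.

\subsection{Entropy inequalities}
That $u=w_x$ is then an entropy solution is classical for the Cauchy problem.
We include a local proof by the standard inf-convolution (see \cite{LL}). By
\S\S\ref{sub}--\ref{super},
\begin{equation}\label{BJ}
b=f(a)\qquad\mbox{for every subgradient $(-b,a)$ of $w$},
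\end{equation}
which is the Barron-Jensen form \cite{BJ} of \eqref{hj}.

\smallskip
1. On a smaller disk, for a fixed small $d>0$ and a sequence $\e\to0$, let
\[
w^\e(t,x):=\min_{|y|\le d}\Big\{w(t,x-y)+\frac{y^2}{2\e}\Big\},
\qquad u^\e:=w^\e_x .
\]
Then $w^\e$ is Lipschitz, $|u^\e|\le M$, and each minimizer satisfies
$|y|\le2M\e<d$. Using $y+h$ as a competitor at $x+h$, we get
$w^\e(t,x+h)\le w^\e(t,x)+hy/\e+h^2/(2\e)$ for small $|h|$. Hence
$u^\e_x\le1/\e$ in $\mathcal D'$, and $u^\e=y/\e$ wherever $w^\e$ is
differentiable. At such a point, $\nabla w^\e(t,x)$ is a subgradient of $w$ at
$(t,x-y)$. By \eqref{BJ}, $w^\e_t+f(u^\e)=0$ a.e., so $u^\e$ is a weak solution
of \eqref{cl}.

If $w$ is also differentiable at $(t,x)$, then $k=y/\e$ minimizes
$\frac12k^2-kw_x(t,x)+o(1)$ on $|k|\le2M$, with $o(1)$ uniform in $k$. Thus
$u^\e\to u$ a.e., and it suffices to show that each $v=u^\e$ is an entropy
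solution.

\smallskip
2. Let a subscript $\rho$ denote mollification. The function
$R_\rho:=f(v)_\rho-f(v_\rho)$ is non-negative by Jensen's inequality and tends
to $0$ in $L^1_\loc$. For smooth convex $\tilde\eta$, multiply
$(v_\rho)_t+f(v_\rho)_x=-(R_\rho)_x$ by $\tilde\eta'(v_\rho)$ and use
$(v_\rho)_x\le1/\e$ to obtain
\[
\tilde\eta(v_\rho)_t+\tilde q(v_\rho)_x
\le-\big(\tilde\eta'(v_\rho)R_\rho\big)_x+\e^{-1}\tilde\eta''(v_\rho)R_\rho .
\]
The right-hand side tends to $0$ in $\mathcal D'$ as $\rho\to0$. A general
convex $\tilde\eta$ is handled by mollifying it. Theorem \ref{bounded} is
proved. \qed

\section{Proof of Theorem \ref{unbounded}}
Again let $\Omega$ be a disk. By \eqref{growth}, $\pm f'$ and $\pm\eta'$ are
bounded below by a positive constant near $\pm\infty$. Since $q'=f'\eta'$,
\begin{equation}\label{qdom}
|v|+|f(v)|+|\eta(v)|=O(|q(v)|)\qquad\mbox{as $|v|\to\infty$}.
\end{equation}
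In particular, $W(u)$ and $V(u)$ are locally integrable. The components of $V$
are $O(1+|\eta|)$ and $O(1+|q|)$, so that
\begin{equation}\label{cross}
|W(v_1)\cdot V(v_2)|\le C\big(1+Q^*(v_1)+Q^*(v_2)\big).
\end{equation}
Moreover, \emph{Lemma \ref{key} holds with $I=\R$}. Indeed,
\[
P(v)=(v-a)(q(v)-q(a))-(f(v)-f(a))(\eta(v)-\eta(a))=Q(v)+O(|q(v)|).
\]
By \eqref{growth} and \eqref{qdom}, the expression \eqref{id} exceeds
$1+|V(v)|$ outside a compact interval independent of $\e\in(0,1]$, and on that
interval we argue as before.

\subsection{The semicontinuous potential}
Choose $c,C_0>0$ with $f(v)\ge c|v|-C_0$, and let
$\Gamma:=\{(t,x):|x|\le ct\}$. Then $y\cdot\nabla w\le C_0y_1$ a.e. for every
$y=(y_1,y_2)\in\Gamma$. Take a mollifier $\zeta\ge0$ supported in $\Gamma$, and
set
\[
w_\rho(z):=\int\big(w(z+\rho y)-C_0\rho y_1\big)\zeta(y)\dd y .
\]
Since $\partial_\rho w_\rho\le0$, these smooth functions increase, as
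$\rho\downarrow0$, to a lower semicontinuous representative of $w$, which we
use from now on. It inherits from $w_\rho$ both \eqref{mono} and
\begin{equation}\label{cone}
w(z+y)\le w(z)+C_0|y|\qquad\mbox{for $y\in\Gamma$}.
\end{equation}
As $w$ is finite a.e., \eqref{cone} shows that it is locally bounded.

\subsection{Viscosity supersolution}\label{superp}
We repeat \S\ref{super} with $I=\R$. We still have $g\ge\frac\kappa2|z|$ and
$\nabla g\cdot V(u)\ge\kappa$. By \eqref{cone}, $g\le L|z|$ in $\Gamma$, so
$|\{g<\delta\}|\ge c_1\delta^2$ with $c_1>0$ independent of $r$.

Let $g_\rho:=w_\rho-\xi\cdot z+\kappa|z|$ on $\overline{B_R}$. The compact sets
$\{g_\rho\le\delta\}$ decrease to $\{g\le\delta\}\subset B_r$, so they lie in
$B_r$ for small $\rho$. Testing with $(\delta-g_\rho)_+$ as in \eqref{test}, we
find
\[
\kappa c_1\delta^2\le\int_{\{g_\rho<\delta\}}\nabla g\cdot V(u)\dd z
\le\delta\mu(B_r)+\int_{B_r}|(\nabla w_\rho-\nabla w)\cdot V(u)|\dd z .
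\]
The last integrand tends to $0$ a.e. By \eqref{cross}, it is at most
\[
C\Big(1+Q^*(u(z))+\int Q^*(u(z+\rho y))\zeta(y)\dd y\Big),
\]
which converges in $L^1(B_r)$. Hence its integral tends to $0$, and
\eqref{dens} is contradicted again. So $b\le f(a)$ for every subgradient
$(-b,a)$ of $w$.

\subsection{Local boundedness of $u$}
Let $k$ be large and $s=f'(k+0)$. Then $f(k)>0$, $s$ is bounded away from $0$,
and $0<q(k)\le s(\eta(k)+C)$. Therefore
$Q(k)\le q(k)(k-f(k)/s)+Cf(k)$, and \eqref{growth} and \eqref{qdom} give
\[
k-f(k)/s\to\infty\qquad\mbox{as $k\to\infty$}.
\]

Fix a disk $B\Subset\Omega$, and let
$\mathcal T:=\{(t,x):-d\le x\le st,\ t<0\}$. Choose $d>0$ so small that
$B+\overline{\mathcal T}$ stays in a fixed compact subset of $\Omega$ for all
large $k$. Then fix $k$ such that $d(k-f(k)/s)$ exceeds the oscillation of $w$
on that set. We claim that, for each $z_0\in B$,
\begin{equation}\label{tri}
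\Phi(t,x):=w(z_0+(t,x))-w(z_0)-kx+f(k)t\ge0\qquad\mbox{in $\mathcal T$}.
\end{equation}
This holds on the side $x=st$ by \eqref{mono}, and on the side $x=-d$ by the
choice of $k$. If it failed elsewhere, then, for small $\e>0$, the lower
semicontinuous function $\Phi+\e/|t|$ would attain a negative minimum in the
interior of $\mathcal T$. There $w$ would have the subgradient
$(-f(k)-\e/t^2,k)$, contrary to \S\ref{superp}.

By \eqref{tri}, $w(z_0)-w(z_0-h(\tau,1))\le hk$ for $0<h<d$ and $0<\tau<1/s$.
Letting $h\to0$ and then $\tau\to0$ in $\mathcal D'(B)$, we get $u\le k$ a.e.
in $B$. The same argument for $-u(t,-x)$, with flux $f(-v)$ and entropy
$\eta(-v)$, bounds $u$ from below. \qed

\section{Proof of Theorem \ref{example}}
We use a staircase laminate, a device due to Faraco \cite{Fa}; see also
\cite{AFS}. The closest precedent is the construction of very weak solutions of
the $p$-Laplace equation by Colombo-Tione \cite{CT}. As in \cite{KMSX}, the
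errors of each lamination are fed back into the iteration.

For $h=(h^+,h^-):\Omega\to\R^2$ and $A=(X,Y)\in\R^2\times\R^2$, write
\[
Dh:=\big((h^+_x,-h^+_t),(h^-_x,h^-_t)\big),\qquad \Delta(A):=X_1Y_2+X_2Y_1 .
\]
Up to sign, $\Delta(Dh)$ is the Jacobian determinant of $h$. Set
\[
K(v):=\tfrac12\big((\eta(v)+v,\,f(v)+q(v)),\ (\eta(v)-v,\,f(v)-q(v))\big).
\]
If $h\in W^{1,1}$ and $Dh=K(u)$ a.e., then $w=h^+-h^-$ has gradient
$(-f(u),u)$, and $h^++h^-$ has gradient $(-q(u),\eta(u))$. Hence $u$ satisfies
\eqref{cl} and $\eta(u)_t+q(u)_x=0$.

\subsection{The staircase}
Fix $\theta_*\in(\frac18,2^{-p})$, and define
\[
T(X,Y):=\big((2Y_1,4Y_2),(2X_1,4X_2)\big),\qquad
A_*:=\tfrac7{120}\big((16,20),(4,10)\big).
\]
Note that $\Delta(TA)=8\Delta(A)$.

\begin{lemma}\label{stair}
There are an even $N$ and uniformly bounded open sets $U_n$, $n\ge N$, with
$A_*\in U_N$, such that every $A\in T^nU_n$ can be written as
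\[
A=(1-\theta)K(v)+\theta A',\qquad A'\in T^{n+1}U_{n+1},
\]
where $A'\ne K(v)$, $\Delta(A'-K(v))=0$, $0<\theta<\theta_*$, and
$|v|\le2^{n+1}$.
\end{lemma}

\begin{proof}
1. Changing the sign of $v$ exchanges the two halves of $K(v)$, and
$\eta'(v)\to1$ as $v\to\infty$. Hence
\[
K_n(v):=T^{-n}K((-2)^nv)\longrightarrow K_\infty(v):=((v,v^2),(0,0))
\]
in $C^1$ near $v=1$. The function
$\Delta(A_*-K_\infty(v))=\frac7{120}(14-10v-4v^2)$ has a simple zero at $v=1$.
So, for $A$ in a small ball $\mathcal O$ about $A_*$ and for large
$n\le\infty$, the equation $\Delta(A-K_n(v))=0$ has a unique root $v$ near $1$,
and $A\ne K_n(v)$. With this root, define $F_n(A,\theta)$ for $0<\theta<1$ by
\begin{equation}\label{F}
A=(1-\theta)K_n(v)+\theta\,TF_n(A,\theta).
\end{equation}
Then $F_n\to F_\infty$ in $C^1$ near $(A_*,\frac18)$, and substitution shows
that $F_\infty(A_*,\frac18)=A_*$.

\smallskip
2. Apply $F_\infty$ four times, starting from $A_*$, with parameters
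$\theta_0,\dots,\theta_3$. We claim that the derivative of the result with
respect to these parameters is invertible at $\theta_j=\frac18$.

Use the coordinates
\[
(X,Y)=14A/\Delta(A),\qquad \nu=14(1-\theta)/\Delta(A);
\]
the first of these maps is its own inverse. The quadratic form $\Delta$ is
affine on the line through $A$ and $K_\infty(v)$, and it vanishes at
$K_\infty(v)$. Thus $\Delta(A)=8\theta\Delta(F_\infty(A,\theta))$, and
$F_\infty$ becomes
\[
(X_1,X_2,Y_1,Y_2)\mapsto\big(4Y_1,\,2Y_2,\,4(X_1-\nu v),\,2(X_2-\nu v^2)\big),
\qquad Y_1v^2+Y_2v=14 .
\]
The fixed point is $(16,20,4,10)$, with $\nu=15$ and $v=1$. There
$\partial v/\partial Y_i=-\frac1{18}$, so the derivative in $(X,Y)$ is the
linear map
\[
J(X,Y)=\big(4Y_1,\,2Y_2,\,4X_1+\tfrac{10}3(Y_1+Y_2),\,
2X_2+\tfrac{10}3(Y_1+Y_2)\big).
\]
The derivative in $\nu$ is $-2e$, where
\begin{gather*}
e=(0,0,2,1),\qquad Je=2\,(4,1,5,5),\\
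J^2e=\tfrac43(30,15,74,53),\qquad J^3e=\tfrac89(444,159,815,680).
\end{gather*}
The four integer vectors have determinant $756\ne0$. The passage from
$(\theta_j)$ to $(\nu_j)$ has a triangular derivative with nonzero diagonal, so
the claim follows.

\smallskip
3. By the implicit function theorem and the $C^1$ convergence, there are an
open ball $U\subset\mathcal O$ about $A_*$ and a multiple $N$ of $4$ with the
following property. For $n\ge N$, every $A\in U$ is sent to $A_*$ by applying
$F_n,\dots,F_{n+3}$ in turn, with suitable parameters in $(0,\theta_*)$ and all
intermediate points in $\mathcal O$. Put $U_n:=U$ if $4$ divides $n$. For the
other $n$, descending from the next multiple of $4$, put
\[
U_n:=\{A\in\mathcal O\,:\,F_n(A,\theta)\in U_{n+1}
\mbox{ for some }\theta\in(0,\theta_*)\}.
\]
These sets are open, and applying $T^n$ to \eqref{F} gives the lemma.
\end{proof}

\subsection{The iteration}
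Suppose that $h$ is affine on a triangle $\omega$, with $Dh=A\in T^nU_n$; we
call $\omega$ a triangle of level $n$. Split $A$ by Lemma \ref{stair}. Since
$\Delta(A'-K(v))=0$, we have $A'-K(v)=D(\mathbf a\ell)$ for a vector
$\mathbf a\in\R^2$ and a nonzero linear function $\ell(z)$. Let $\chi\ge0$ be
the $1$-periodic sawtooth with $\chi(0)=0$, slope $1-\theta$ on $(0,\theta)$,
and slope $-\theta$ on $(\theta,1)$. Replace $h$ on $\omega$ by
\begin{equation}\label{lam}
h+\mathbf a\min\big\{j^{-1}\chi(j\ell),\
\e\operatorname{dist}(\cdot,\partial\omega)\big\}.
\end{equation}
This map agrees with $h$ on $\partial\omega$ and is affine on each of finitely
many subtriangles. Fix $\e$ small. Since $U_n$ is open, each subtriangle has
derivative $K(v)$, or has derivative $A'$ and level $n+1$, or has level $n$. As
$j\to\infty$, the area fractions of these three kinds tend to $1-\theta$,
$\theta$ and $0$, and \eqref{lam} tends uniformly to $h$. On subtriangles of
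the first kind, we set $u:=v$ and make no further changes. The others remain
\emph{active}.

Start with an affine map $h_0$ with $Dh_0=T^NA_*$, and cut $\Omega$ into two
active triangles. Obtain $h_{i+1}$ from $h_i$ by applying \eqref{lam} on every
active triangle. Let $E_i$ be the sum of $2^{pn}|\omega|$ over the active
triangles $\omega$ of $h_i$, where $n$ is the level of $\omega$. Fix
$\lambda\in(2^p\theta_*,1)$ and $\sigma>0$. Taking $j$ large each time, we have
\[
E_{i+1}\le\lambda E_i,\qquad \|h_{i+1}-h_i\|_\infty\le2^{-i-1}\sigma .
\]
On a triangle of level $n$, both $Dh_i$ and $Dh_{i+1}$ are bounded by
$C4^n\le C2^{pn}$, so $\|Dh_{i+1}-Dh_i\|_{L^1}\le CE_i$. Thus $h_i$ converges
uniformly and in $W^{1,1}$ to a map $h$. The active area is at most $E_i$ and
tends to $0$. Hence $u$ is defined a.e., $Dh=K(u)$, and
\[
\int_\Omega|u|^p\dd z\le2^p\sum_iE_i<\infty .
\]

Finally, the continuous potential $w=h^+-h^-$ is within $2\sigma$ of the affine
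function $w_0=h_0^+-h_0^-$, which satisfies
\[
(w_0)_t+(w_0)_x^2=4^N\big(-\tfrac74+\tfrac{49}{100}\big)<0 .
\]
Let $z_0$ be the center of $\Omega$, and let $\varphi=w_0-|z-z_0|^2$. Then
$w-\varphi$ attains its minimum within distance $2\sqrt\sigma$ of $z_0$. For
small $\sigma$, we have $\varphi_t+\varphi_x^2<0$ at that point, so $w$ is not
a viscosity supersolution. \qed

\begin{thebibliography}{99}
\bibitem{ALR} L. Ambrosio, M. Lecumberry, and T. Rivi\`ere,
\emph{A viscosity property of minimizing micromagnetic configurations},
Comm. Pure Appl. Math. \textbf{56} (2003), 681--688.

\bibitem{AFS} K. Astala, D. Faraco, and L. Sz\'ekelyhidi, Jr.,
\emph{Convex integration and the $L^p$ theory of elliptic equations},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{7} (2008), 1--50.

\bibitem{BJ} E. N. Barron and R. Jensen,
\emph{Semicontinuous viscosity solutions for Hamilton-Jacobi equations with
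convex Hamiltonians}, Comm. Partial Differential Equations \textbf{15} (1990),
1713--1742.

\bibitem{CC} G. Cao and G.-Q. G. Chen,
\emph{Minimal entropy conditions for scalar conservation laws with general
convex fluxes}, Quart. Appl. Math. \textbf{81} (2023). Statements are quoted
from arXiv:2212.11430.

\bibitem{CT} M. Colombo and R. Tione,
\emph{Non-classical solutions of the $p$-Laplace equation}, arXiv:2201.07484.

\bibitem{CL} M. G. Crandall and P.-L. Lions,
\emph{Viscosity solutions of Hamilton-Jacobi equations},
Trans. Amer. Math. Soc. \textbf{277} (1983), 1--42.

\bibitem{DOW} C. De Lellis, F. Otto, and M. Westdickenberg,
\emph{Minimal entropy conditions for Burgers equation},
Quart. Appl. Math. \textbf{62} (2004), 687--700.

\bibitem{Fa} D. Faraco,
\emph{Milton's conjecture on the regularity of solutions to isotropic
equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003),
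889--909.

\bibitem{KMSX} B. Kleiner, S. M\"uller, L. Sz\'ekelyhidi, Jr., and X. Xie,
\emph{Rigidity of Euclidean product structure: breakdown for low Sobolev
exponents}, Commun. Pure Appl. Anal. \textbf{23} (2024), 1569--1607.

\bibitem{KV} S. G. Krupa and A. F. Vasseur,
\emph{On uniqueness of solutions to conservation laws verifying a single
entropy condition}, arXiv:1709.05610.

\bibitem{Kr} S. N. Kruzhkov,
\emph{First order quasilinear equations in several independent variables},
Mat. Sb. \textbf{81} (1970), 228--255.

\bibitem{LO} X. Lamy and F. Otto,
\emph{On the regularity of weak solutions to Burgers' equation with finite
entropy production}, arXiv:1704.07633.

\bibitem{LL} J.-M. Lasry and P.-L. Lions,
\emph{A remark on regularization in Hilbert spaces},
Israel J. Math. \textbf{55} (1986), 257--266.

\bibitem{Ol} O. A. Oleinik,
\emph{Discontinuous solutions of non-linear differential equations},
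Uspekhi Mat. Nauk \textbf{12} (1957), no.~3, 3--73.

\bibitem{Pa} E. Yu. Panov,
\emph{Uniqueness of the solution of the Cauchy problem for a first order
quasilinear equation with one admissible strictly convex entropy},
Math. Notes \textbf{55} (1994), 517--525.

\bibitem{Ta} L. Tartar,
\emph{Compensated compactness and applications to partial differential
equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV,
Pitman, 1979, 136--212.
\end{thebibliography}
\end{document}
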